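# The condensation threshold for non-reversible inclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reversible inclusion process with $N$ particles condenses on a single site when $d_N\log N\to0$, and the condensate moves on at most three time scales. Condensation has been expected under the same condition without reversibility. We show that this is false and find the exact replacement: all inclusion processes with positive jump rates condense if and only if $d_N=o((\log N)^2/N)$. If rates may vanish, condensation fails on a four-site ring for every subexponentially decaying $d_N$. Below the threshold we identify the condensing sites on complete graphs and, when $Nd_N\to0$, the whole metastable hierarchy. On general graphs there can be arbitrarily many metastable states with lifetimes exponential in $N$.

## 1. Introduction

Let $r$ be the jump rates of an irreducible Markov chain on a finite set $S$, with $r(x,x)=0$. Let $d=d_N\in(0,1]$ tend to $0$. The inclusion process is the Markov chain on $\{\eta\in\mathbb N^S:\sum_x\eta_x=N\}$ with generator
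$$Lf(\eta)=\sum_{x,y}r(x,y)\,\eta_x(\eta_y+d)\,\nabla_{xy}f(\eta),\qquad \nabla_{xy}f(\eta)=f(\eta^{xy})-f(\eta),$$
where $\eta^{xy}$ is obtained by moving one particle from $x$ to $y$.

Let $\mu=\mu_N$ be the invariant law. Let $\xi^x$ be the configuration with all particles at $x$, and put $\mathcal E_N=\{\xi^x:x\in S\}$. Following [KS], the process *condenses* if $\mu_N(\mathcal E_N)\to1$.

Put $b(x,y)=r(x,y)-r(y,x)$, and write $x\sim y$ if $r(x,y)+r(y,x)>0$. We call $r$ *complete* if $x\sim y$ for all $x\ne y$, and *positive* if $r(x,y)>0$ for all $x\neq y$. We call $d_N$ *subexponential* if $\log(1/d_N)=o(N)$.

### Previous results

If $r$ is reversible or has a uniform invariant law, then $\mu_N$ has product form and the process condenses when $d_N\log N\to0$ [GRV, BDG].

For reversible $r$, the condensate moves on the time scales $1/d_N$ (Bianchi, Dommers and Giardinà [BDG]), $N/d_N^2$ (Kim [K1]) and $N^2/d_N^3$ (Kim [K2]), and there are no others [K2].

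For general $r$ there is no formula for $\mu_N$. The best result is due to Kim and Seo [KS]. They proved condensation for positive $r$ when $d_N$ decays faster than a power of $N$ whose exponent grows with $|S|$, roughly $N^{-|S|-2}$. They also found the first time scale for large classes of rates.

Their conjectures for general $r$ [KS, §3.1] assume only $d_N\log N\to0$. They predict a single condensate moving with rates $b^+=\max(b,0)$ on the scale $1/(Nd_N)$, or on the scale $1/d_N$ when these rates vanish. Identifying the condensing sites is posed as a problem in [KS], and finding the later time scales is posed in [K1].

### New results

**Theorem 1 (threshold).** *The following are equivalent.*

1. *$Nd_N/(\log N)^2\to0$.*
2. *The process condenses for every finite $S$ and every complete $r$.*
3. *The process condenses for every positive $r$ on four sites.*

This follows from the next two theorems. All estimates are for large $N$.

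**Theorem 2 (condensation).** *There is $C=C(r)$ such that:*

*(i) If $r$ is complete, then $\mu_N(\mathcal E_N^c)\le C\,d\log N\,\exp(C\sqrt{Nd})$.*

*(ii) For every $r$, $\ \mu_N(\eta_x\eta_y>0\text{ for some }x\sim y)\le CNd\log N$.*

For the counterexample, take the directed ring
$$1\xrightarrow{\ 1\ }2'\xrightarrow{\ 4\ }2\xrightarrow{\ 1\ }1'\xrightarrow{\ 4\ }1 .$$
Let $r_\varepsilon$ be obtained by adding $\varepsilon$ to the rate of every ordered pair of distinct sites.

**Theorem 3 (failure of condensation).**

*(i) There are absolute constants $\varepsilon_0,\delta,c,C>0$ such that, for the rates $r_\varepsilon$ with $0\le\varepsilon\le\varepsilon_0$,*
$$\mu_N(\eta_1\eta_2\le\delta N^2)\le (N/d)^C\exp\Big(-c\min\big\{N,\ \sqrt{Nd/\varepsilon},\ N^{1/4}/\sqrt\varepsilon\big\}\Big).$$
*For $\varepsilon=0$ the minimum is $N$. In that case, for every subexponential $d_N$, with probability tending to one all particles are on sites $1$ and $2$, and each of these sites carries at least $\delta N$ particles.*

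*(ii) For every $\gamma\in(0,1)$ there is a nonempty open set of positive rates on six sites with the following property. If $d_N\ge N^{-1+\gamma}$, then with $\mu_N$-probability tending to one, three sites each carry at least $N^{1-\gamma}$ particles.*

Part (ii) shows that the failure does not depend on coincidences among the rates.

*Proof of Theorem 1.* Under (1), the bound in Theorem 2(i) is at most $N^{-1+o(1)}$, which gives (2). Clearly (2) implies (3). If (1) fails, then $Nd\ge\beta(\log N)^2$ along a subsequence, for some $\beta>0$. Along it, Theorem 3(i) gives $\mu_N(\mathcal E_N)\le N^{2C-c\sqrt{\beta/\varepsilon}}$. This tends to $0$ if $\varepsilon>0$ is small, so (3) fails. ∎

We next describe the dynamics for complete $r$. Let $B$ be the generator on $S$ with rates $b^+$. Let $S_1,\dots,S_l$ be its closed communicating classes, with invariant laws $\pi_1,\dots,\pi_l$, and put $S_\star=\bigcup_iS_i$. Let $h_j(y)$ be the probability that the $B$-chain started at $y$ is absorbed in $S_j$. Define a generator $\bar Q$ on $\{1,\dots,l\}$ by
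$$\bar Q(i,j)=\sum_{x\in S_i}\pi_i(x)\sum_{y:\,b(x,y)=0}r(x,y)\,h_j(y),\qquad i\ne j.$$
If $x$ and $y$ lie in different closed classes, then $r(x,y)=r(y,x)>0$. So $\bar Q$ is irreducible. Let $\bar\pi$ be its invariant law.

Let $X_N$ be the position of the condensate in the trace process on $\mathcal E_N$, that is, in the process whose clock is stopped outside $\mathcal E_N$.

**Theorem 4 (hierarchy).** *Let $r$ be complete and $Nd_N=o((\log N)^2)$.*

*(i) We have $\liminf_N\mu_N(\xi^x)>0$ for $x\in S_\star$, and $\mu_N(\xi^x)\to0$ for $x\notin S_\star$. The process $X_N(t/(Nd))$ converges to the $B$-chain.*

*(ii) If $Nd_N\to0$, then for $x\in S_i$, $y\in S_j$ and $t>0$,*
$$\mathbb P_{\xi^x}\big(X_N(t/d)=y\big)\to e^{t\bar Q}(i,j)\,\pi_j(y),\qquad \mu_N(\xi^y)\to\bar\pi(j)\pi_j(y).$$

Thus in (ii) there are at most two time scales. The time removed by the trace is negligible, because $\mathbb P_{\xi^x}(\eta(t)\notin\mathcal E_N)\le\mu_N(\mathcal E_N^c)/\mu_N(\xi^x)\to0$ for $x\in S_\star$, uniformly in $t$.

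The second-scale rates can differ from the restriction of $r$ to $S_\star$ conjectured in [KS]. For example, take $S=\{1,2,3\}$ with $r(3,2)=2$ and all other rates equal to $1$. Then $S_\star=\{1,2\}$, and the condensate jumps from $1$ to $2$ at rate $2$.

Finally, we consider later time scales on non-complete graphs. Let $S=\{1,2\}\cup W$. For $i=1,2$ and $w\in W$, put $r(i,w)=\alpha_{iw}$ and $r(w,i)=\alpha_{iw}+\beta_{iw}$, with $\alpha_{iw},\beta_{iw}>0$. All other rates are zero. Define
$$F(s)=\sum_{w\in W}\frac{\alpha_{1w}\beta_{2w}-\alpha_{2w}\beta_{1w}}{(1-s)\beta_{1w}+s\beta_{2w}}.$$

**Theorem 5 (exponential time scales).** *Let $s\in(0,1)$, $\delta>0$ and $F(s)<0$. There is $c>0$ such that, starting with $W$ empty and $\eta_2\le(s-\delta)N$, the probability that $\eta_2$ reaches $(s+\delta)N$ before time $e^{cN}$ is at most $e^{-cN}$. If $F(s)>0$, the same holds for the downward crossing. The rates can be chosen so that $F$ has any prescribed signs at any $|W|$ distinct points of $(0,1)$.*

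With $|W|=2k$ and signs $+,-,+,-,\dots$, we obtain $k$ disjoint metastable states. In each of them two condensates coexist for an exponentially long time.

With $|W|=2$ we have the basic example of [K1]. There all numerators in $F$ vanish, and tunnelling between $\xi^1$ and $\xi^2$ takes time of order $N/d_N^2$ for subexponential $d_N$. With signs $-,+$, tunnelling takes exponential time in both directions.

### Ideas and scope

At $d=0$ the process is a stochastic Lotka–Volterra system with antisymmetric matrix $b$. Logarithmic potentials obtained from linear programming duality are a known tool for such systems [KWKF, CGK+, KS], and our function $\rho$ below is built on this idea. The new estimate is that absorption occurs before an exponential clock of rate $\lambda$ rings with probability at least $e^{-C\sqrt\lambda}$. We apply it with $\lambda\approx Nd$.

The square root is attained in the ring example. The site $j'$ acts as a pump. When site $j$ is depleted, a particle landing on $j'$ starts an avalanche that refills $j$. To empty $j$, random fluctuations must outrun these avalanches. Doing so within time $t$ has probability about $\exp(-c/(\varepsilon t)-cNd\,t)$, which is at most $e^{-c\sqrt{Nd/\varepsilon}}$. The proof makes this rigorous with test functions for a tilted invariant measure.

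Theorem 1 is a threshold over all complete rates; particular rates, such as reversible ones, condense for larger $d_N$. For non-complete graphs, the sufficient condition given by Theorem 2(ii) is sharp only up to powers of $\log N$.

**Notation.** Write $L=L^0+dL^1$. The *attractive* jumps of $L^0$ have rates $r(x,y)\eta_x\eta_y$. The *diffusive* jumps of $dL^1$ have rates $d\,r(x,y)\eta_x$. The symbols $\mathbb P^0$ and $\mathbb E^0$ refer to the chain generated by $L^0$, in which empty sites stay empty. Put
$$\Gamma^0f=\sum_{x,y}r(x,y)\eta_x\eta_y(\nabla_{xy}f)^2.$$
Positive constants $c,C$ may change from line to line and never depend on $N$ or $d$.

## 2. Proof of Theorem 2

Let $\tau^0$ be the first time at which no two adjacent sites are occupied.

**Lemma 6.** *Uniformly in $\eta$:*

*(a) For every $r$, $\ \mathbb E^0_\eta\tau^0\le C\log N$.*

*(b) If $r$ is complete and $0<\lambda\le(\log N)^3$, then $\mathbb E^0_\eta e^{-\lambda\tau^0}\ge e^{-C\sqrt\lambda}$.*

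*Proof.* Let $T$ be the set of occupied sites, and assume that it contains an adjacent pair. Let $\sigma$ be the first time a site of $T$ is emptied. The support can shrink at most $|S|-1$ times. By the strong Markov property, it suffices to prove both bounds for $\sigma$. Below, configurations have support exactly $T$, and sums run over $T$.

Tucker's theorem [T] states that for every real antisymmetric matrix $A$ there is a vector $p\ge0$ with $Ap\ge0$ and $p+Ap>0$ coordinatewise. Apply it to $-b$ restricted to $T$. We obtain a probability vector $p$ on $T$, with support $P$, such that
$$\sum_yb(x,y)p_y\le0\quad\text{for all }x\in T,\quad\text{with strict inequality for }x\notin P.\tag{1}$$
Put $a=p/2$ and
$$\rho(\eta)=\prod_{x\in P}\Big(\frac{\eta_x}{Np_x}\Big)^{a_x},\qquad \eta_*=\min_{x\in P}\eta_x.$$
Then $(\eta_*/N)^{1/2}\le\rho\le1$, where the upper bound is the AM–GM inequality.

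For fixed $a\in(0,1/2]$ and $t\in[-1,1]$, the quantity $1+at-(1+t)^a$ lies between $ct^2$ and $Ct^2$. Expanding $(1-1/\eta_x)^{a_x}(1+1/\eta_y)^{a_y}$, whose cross term is nonpositive, gives
$$\nabla_{xy}\rho=\rho\,(\ell_{xy}-R_{xy}),\qquad \ell_{xy}=\frac{a_y}{\eta_y}-\frac{a_x}{\eta_x},$$
where $R_{xy}$ lies between two positive multiples of $a_x/\eta_x^2+a_y/\eta_y^2$. Moreover,
$$\sum_{x,y}r(x,y)\eta_x\eta_y\ell_{xy}=\sum_x\eta_x\sum_yb(x,y)a_y.$$
Hence (1) yields
$$-L^0\rho\ \ge\ \rho\Big(c\sum_{x\notin P}\eta_x+\sum_{x,y}r(x,y)\eta_x\eta_yR_{xy}\Big)\ \ge\ c\rho D,\tag{2}$$
where
$$D=\sum_{x\notin P}\eta_x+\sum_{x\in P}\sum_{y\sim x}\frac{\eta_y}{\eta_x}.$$
We have $D\ge1$. Indeed, either $P\ne T$, or an adjacent pair contributes $\eta_y/\eta_x+\eta_x/\eta_y$.

So $e^{ct}\rho(\eta(t))$, stopped at $\sigma$, is a supermartingale. Since $\rho\ge N^{-1/2}$ before $\sigma$, we get $\mathbb P^0_\eta(\sigma>t)\le N^{1/2}e^{-ct}$. This proves (a).

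Now let $r$ be complete, and put $u=1-\rho\in[0,1]$. Here $D\ge\max\{1,N/\eta_*-1\}\ge N/(2\eta_*)$, so
$$L^0u\ge c.\tag{3}$$
By completeness and the AM–GM inequality,
$$\sum_{x,y}r(x,y)\eta_x\eta_y\ell_{xy}^2\ge c\sum_{x,y}\eta_x\eta_y\Big(\frac{p_x}{\eta_x}-\frac{p_y}{\eta_y}\Big)^2=2c\Big(\sum_xp_x\frac{Np_x}{\eta_x}-1\Big)\ge2c(\rho^{-2}-1).$$
Let $a_*=\min_{x\in P}a_x$. For $x\in P$ we have $\rho/\eta_x\le CN^{-a_*}$. Thus $|\nabla_{xy}u|$ and $\rho R_{xy}$ are both at most $CN^{-a_*}$. Using $(\ell-R)^2\ge\ell^2/2-R^2$ and (2), we obtain
$$\Gamma^0u\ge cu-CN^{-a_*}L^0u.\tag{4}$$

Consider $f(v)=\sum_{k\ge0}(\theta v)^k/(k!)^2$. On $[0,1]$ it satisfies
$$vf''+f'=\theta f,\qquad 1\le f\le e^{2\sqrt\theta},\qquad 0\le f^{(j+1)}\le\theta f^{(j)}\quad(j\ge0).$$
Suppose $\theta=O((\log N)^3)$, so that $\theta N^{-a_*}\to0$. Then $f''$ varies by at most a factor $2$ over a jump of $u$. Taylor's formula, (4) and (3) give
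$$L^0f(u)\ge f'(u)L^0u+\tfrac14f''(u)\Gamma^0u\ge\tfrac12f'(u)L^0u+cuf''(u)\ge c_1\theta f(u),$$
with $c_1>0$ independent of $\theta$.

Take $\theta=\lambda/c_1$. Then $e^{-\lambda t}f(u(\eta(t)))$, stopped at $\sigma$, is a bounded submartingale. Therefore $1\le e^{2\sqrt\theta}\,\mathbb E^0_\eta e^{-\lambda\sigma}$, which proves (b). ∎

**Proof of Theorem 2(ii).** Let $\mathcal A$ be the event in the statement, and let $h(\eta)=\mathbb E^0_\eta\tau^0$. Then $L^0h=-1_{\mathcal A}$. Since $\mu(Lh)=0$, Lemma 6(a) gives $\mu(\mathcal A)=d\,\mu(L^1h)\le CNd\log N$. ∎

**Proof of Theorem 2(i).** The bound is trivial if $Nd\ge(\log N)^2$, so assume the opposite. Let $\tau$ be the hitting time of $\mathcal E_N$. By completeness, $\tau=\tau^0$.

Generate the diffusive jumps by thinning a Poisson clock of rate $\lambda=1+Nd\sum_{x,y}r(x,y)$. Between rings, the process follows $L^0$. By Lemma 6(b), from any state it reaches $\mathcal E_N$ before the next ring with probability at least $e^{-C\sqrt\lambda}$. So $H=\max_\eta\mathbb E_\eta\tau$ satisfies $H\le\lambda^{-1}+(1-e^{-C\sqrt\lambda})H$, that is,
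$$H\le\lambda^{-1}e^{C\sqrt\lambda}.\tag{5}$$

An excursion from $\xi^x$ starts at $\xi^{xy}:=(\xi^x)^{xy}$ for some $y$ with $r(x,y)>0$. Under $L^0$, the number $k=\eta_y$ then increases at rate $r(x,y)k(N-k)$ and decreases at rate $r(y,x)k(N-k)$. Its jump chain is a homogeneous nearest-neighbour walk, started at $1$ and absorbed at $0$ and $N$.

The expected number of visits to $k\in\{1,\dots,N-1\}$ is at most $C$ if $b(x,y)>0$. It equals $2(N-k)/N$ if $b(x,y)=0$, and is at most $Ce^{-ck}$ if $b(x,y)<0$. Summing the holding times gives
$$\mathbb E^0_{\xi^{xy}}\tau\le\frac{C\log N}N,\qquad\text{and}\qquad\mathbb E^0_{\xi^{xy}}\int_0^\tau\eta_y\,dt\le C\ \text{ if }b(x,y)\le0.\tag{6}$$

Diffusive jumps have total rate at most $CNd$. So one occurs during the excursion with probability at most $Cd\log N$, and
$$\mathbb E_{\xi^{xy}}\tau\le C\log N\,(N^{-1}+dH).$$
The function $h(\eta)=\mathbb E_\eta\tau$ satisfies $Lh=-1$ outside $\mathcal E_N$. Thus $\mu(Lh)=0$ gives
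$$\mu(\mathcal E_N^c)=\sum_{x,y}\mu(\xi^x)\,Nd\,r(x,y)\,\mathbb E_{\xi^{xy}}\tau\le Cd\log N\,(1+NdH).$$
The claim follows from (5). ∎

## 3. Proof of Theorem 3

In this section constants are absolute, unless a subscript indicates otherwise.

### 3.1 A tilted invariant measure

Both examples have *core sites* $K=\{1,2\}$ or $K=\{1,2,3\}$, and one *pump* $j'$ for each $j\in K$. Let
$$r_0(i,j')=1\quad(i,j\in K,\ i\ne j),\qquad r_0(j',j)=4\quad(j\in K),$$
and let all other entries of $r_0$ vanish. These rates are irreducible.

We assume that $r_0\le r\le r_0+\varepsilon$ with $\varepsilon\le1/10$, and that there are exponents $a_i\in[1,3/2]$ such that
$$\sum_{j\in K}b(i,j)a_j=0\qquad(i\in K).\tag{7}$$
Put $a_x=0$ for pumps, and define
$$q=\prod_{i\in K}(\eta_i/N)^{a_i},\qquad n=\sum_{j\in K}\eta_{j'}.$$
For each pump, $\sum_ib(j',i)a_i\ge4-3-\frac92\varepsilon\ge\frac12$. Together with (7), this gives
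$$\frac n2\le\sum_x\eta_x\sum_yb(x,y)a_y\le Cn.\tag{8}$$

For $\Lambda\ge1$, put $\psi=qe^{-\Lambda q}$ and define the probability measure $\nu=\psi\mu/\mu(\psi)$. On $\{q>0\}$ define the tilted generator
$$\widehat LG(\eta)=\sum_{x,y}r(x,y)\eta_x(\eta_y+d)\frac{\psi(\eta^{xy})}{\psi(\eta)}\nabla_{xy}G(\eta).$$

**Lemma 7.** *There is $c_0>0$ such that the following hold for $1\le\Lambda\le c_0N$.*

*(a) On $\{q>0\}$, the ratio $\psi(\eta^{xy})/\psi(\eta)$ is at most $C$. It is at least $c$ if $\eta_x\ge2$.*

*(b) $\nu(n)\le C(\varepsilon\Lambda+d)$ and $\mu(qn)\le C(\varepsilon+d)$.*

*(c) $\nu(\widehat LG)\le C(\varepsilon\Lambda^2+d\Lambda)$ for every function $G$ with $0\le G\le3$.*

*(d) $\mu(q\le s)\le(N/d)^Ce^{\Lambda s}\mu(\psi)$ for $s\ge1/N$.*

*Proof.* Let $q(\eta)>0$. Put $t_x=1/\eta_x$ for core sites and $t_x=0$ for pumps. Then
$$q(\eta^{xy})=q\,(1-t_x)^{a_x}(1+t_y)^{a_y},\qquad qt_x\le1/N.$$
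Hence $|\nabla_{xy}q|\le Cq(t_x+t_y)\le C/N$, and (a) follows.

By Bernoulli's inequality and a second-order expansion,
$$-a_xa_yt_xt_y\le\frac{\nabla_{xy}q}q-(a_yt_y-a_xt_x)\le C(t_x^2+t_y^2).$$
Attractive jumps involving a core site $i$ have total rate at most $C\eta_i(n+\varepsilon N)$. Also $r\le\varepsilon$ between core sites. Using (8), we obtain
$$q\Big(\frac n2-C\varepsilon\Big)\le L^0q\le C(n+\varepsilon),\qquad\Gamma^0q\le Cq\Big(\frac nN+\varepsilon\Big).\tag{9}$$

(b) Let $V=e^{-\Lambda q}$. If $c_0$ is small, Taylor's formula and (9) give
$$L^0V\le V\big(-\Lambda L^0q+C\Lambda^2\Gamma^0q\big)\le\Lambda\psi\Big(-\frac n4+C\varepsilon\Lambda\Big).$$
Since $\nabla_{xy}q\ge-Cqt_x$, we also have $L^1V\le C\Lambda\psi$ and $L^1q\ge-Cq$. On $\{q=0\}$ we have $LV\le0$ and $Lq\ge0$. The two claims now follow from $\mu(LV)=0$ and $\mu(Lq)=0$.

(c) Again by Taylor's formula and (9),
$$L^0\psi\ge V(1-\Lambda q)L^0q-C\Lambda^2V\,\Gamma^0q\ge-C\psi\,(\Lambda n+\varepsilon\Lambda^2).$$
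Also $\psi(\eta^{xy})/\psi(\eta)\ge1-Ct_x-C\Lambda/N$, so $L^1\psi\ge-C\Lambda\psi$.

On $\{q>0\}$ we have $L(\psi G)=\psi\widehat LG+G\,L\psi$. On $\{q=0\}$ we have $L(\psi G)\ge0$. Integrating against $\mu$ gives
$$\nu(\widehat LG)\le C\big(\Lambda\nu(n)+\varepsilon\Lambda^2+d\Lambda\big),$$
and we apply (b).

(d) Start from a configuration with $q=0$. Choose $|K|$ particles and move one to each core site along edges of $r_0$. This takes a bounded number of jumps, each of rate at least $d$. Stop at the first configuration with $q>0$. In it, some core site holds exactly one particle, so $q\le1/N$.

All total jump rates are at most $CN^2$. So stationarity gives $d\,\mu(\zeta)\le CN^2\mu(\zeta')$ for each step $\zeta\to\zeta'$ of this path. Each endpoint arises from boundedly many starting points. Therefore
$$\mu(q=0)\le(N/d)^C\mu(0<q\le1/N).$$
Finally, $\psi\ge N^{-5}e^{-\Lambda s}$ on $\{0<q\le s\}$. ∎

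### 3.2 Four sites: proof of Theorem 3(i)

Take $K=\{1,2\}$, $r=r_\varepsilon$ and $a_1=a_2=1$. Then (7) holds and $q=\eta_1\eta_2/N^2$.

Let $g(k)=k/(k+1)$. Let $\chi:[0,1]\to[0,1]$ be Lipschitz, equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$. Put
$$G=\chi(\eta_1/N)\,g(\eta_{2'})+\chi(\eta_2/N)\,g(\eta_{1'}),\qquad\omega=\min\{Nd,\sqrt{N\Lambda}\}.$$
Let $\alpha\le1/10$ be a small absolute constant, and set $\varepsilon_0=\alpha$ and $\delta=\alpha^2/8$. We claim that on $\{q>0\}$,
$$\widehat LG+C\Lambda n\ge c\,\omega-CN\,1_{\{q\ge2\delta\}}.\tag{10}$$

*Case 1: $\max(\eta_1,\eta_2)\ge(1-\alpha)N$.* By symmetry, assume the maximum is $\eta_1$, and write $k=\eta_{2'}$. At $\eta$ and its neighbours, $G$ coincides with $g(\eta_{2'})$.

By Lemma 7(a), under $\widehat L$ the number $k$ increases at rate at least $cN(k+d)$. It decreases at rate at most $Ck(\eta_2+\varepsilon N)\le C\alpha Nk$. For small $\alpha$, therefore,
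$$\widehat LG\ge\frac{cN(k+d)}{(k+1)(k+2)}-\frac{C\alpha N}{k+1}1_{\{k\ge1\}}\ge\frac{c'N(k+d)}{(k+1)^2}.$$
If $k=0$, the right side is $c'Nd$. If $k\ge1$, use $N/k+\Lambda k\ge2\sqrt{N\Lambda}$ and $n\ge k$. This proves (10) in Case 1.

*Case 2: $\eta_1,\eta_2<(1-\alpha)N$.* The factors $\chi$ change by $O(1/N)$ at total rate $O(N^2)$. A factor $g(k)$ changes by $O((k+1)^{-2})$ at rate $O(N(k+1))$. Hence $|\widehat LG|\le CN$. Note also that $\omega\le N$.

If $n\ge\alpha N/2$, the term $C\Lambda n$ gives (10). Otherwise $\eta_1,\eta_2>\alpha N/2$, so $q\ge2\delta$, and (10) holds again.

Integrate (10) against $\nu$ and use Lemma 7(b) and (c):
$$c\,\omega\le C(\varepsilon\Lambda^2+d\Lambda)+CN\,\nu(q\ge2\delta).$$
Choose
$$\Lambda=c_1\min\big\{N,\ \sqrt{Nd/\varepsilon},\ N^{1/4}/\sqrt\varepsilon\big\}$$
with a small absolute constant $c_1\le c_0$. If $\Lambda<1$, the asserted bound is trivial. Otherwise $\varepsilon\Lambda^2\le c_1^2\omega$ and $d\Lambda\le\sqrt{c_1}\,\omega$. So for small $c_1$,
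$$\nu(q\ge2\delta)\ge c\,\omega/N\ge cd/N.$$
On the other hand, $\nu(q\ge2\delta)\le e^{-2\delta\Lambda}/\mu(\psi)$. Hence $\mu(\psi)\le C(N/d)e^{-2\delta\Lambda}$, and Lemma 7(d) gives
$$\mu(q\le\delta)\le(N/d)^Ce^{-\delta\Lambda}.$$
This is the stated bound.

If $\varepsilon=0$ and $d_N$ is subexponential, the bound tends to $0$. Lemma 7(b) then also gives $\mu(q>\delta,\ n\ge1)\le Cd/\delta\to0$, which proves the last assertion. ∎

### 3.3 An open set of rates: proof of Theorem 3(ii)

Take $K=\{1,2,3\}$ and an integer $m\ge\max\{26,13/\gamma\}$. Let $\varepsilon>0$ be small, depending on $m$ as specified below. Consider the nonempty open set of positive rates defined by
$$r_0<r<r_0+\varepsilon\ \text{ off the diagonal},\qquad b(1,2),\ b(2,3),\ b(3,1)\in(\varepsilon/3,\varepsilon/2).$$
The vector $a=\frac3\varepsilon\big(b(2,3),b(3,1),b(1,2)\big)$ lies in $[1,3/2]^3$ and satisfies (7).

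For $j\in K$ put
$$k=\eta_{j'},\qquad Y=1+N(\eta_j/N)^m,\qquad G_j=\frac k{k+Y},\qquad w=\frac{(k+d)Y}{(k+Y)^2}\le1.$$
We bound $\widehat LG_j$ from below on $\{q>0\}$, where $\eta_j\ge1$. For a jump $(k,Y)\to(\tilde k,\tilde Y)$, the increment of $G_j$ is
$$\Big(\frac{\tilde k}{\tilde k+Y}-\frac k{k+Y}\Big)+\Big(\frac{\tilde k}{\tilde k+\tilde Y}-\frac{\tilde k}{\tilde k+Y}\Big).$$
There are three contributions to estimate, using Lemma 7(a).

- Jumps into $j'$ have tilted rate at least $c(N-n-\eta_j-2)(k+d)$. For them, the first bracket is at least $Y/(2(k+Y)^2)$.
- Jumps out of $j'$ have tilted rate at most $Ck(\eta_j+\varepsilon N)$. For them, the first bracket is at least $-2Y/(k+Y)^2$.
- The second bracket is negative only for jumps into $j$. These have tilted rate at most $C\eta_j(n+\varepsilon N)$. For them, the bracket is at least $-4k(\tilde Y-Y)/(k+Y)^2$, and $\eta_j(\tilde Y-Y)\le C_mY$.

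Together these give
$$\widehat LG_j\ge w\big[cN-C_m(\eta_j+n+\varepsilon N)\big].$$
With the constants in this display, fix $\varepsilon\le1/10$ so that $C_m\varepsilon\le c/4$. If $C_m\eta_j\le cN/4$, the term $\eta_j$ is absorbed as well. Otherwise $Y\ge c_mN$, and then $w\eta_j\le(k+1)N/Y\le C_m(n+1)$. In both cases,
$$\widehat LG_j\ge cNw-C_m(n+1).\tag{11}$$

If $0<q\le N^{-5/m}$, then $\eta_j\le N^{1-1/m}$ for some $j$. For this $j$ we have $Y\le2$, so $w\ge(k+d)/(k+2)^2$. Hence
$$Nw+n\ge c\min\{Nd,\sqrt N\}\ge cN^{13/m}.$$
Take $G=G_1+G_2+G_3$ and $\Lambda=N^{6/m}$. By (11) and Lemma 7(b) and (c),
$$cN^{13/m}\,\nu(q\le N^{-5/m})\le\nu(\widehat LG)+C_m\,\nu(n+1)\le C_mN^{12/m}.$$
So $\nu(q>N^{-5/m})\ge1/2$ for large $N$, which implies $\mu(\psi)\le2\exp(-N^{1/m})$.

Lemma 7(d) now gives $\mu(q\le N^{-6/m})\le N^C\exp(-N^{1/m})\to0$. On the complementary event, every core site satisfies $\eta_i\ge Nq\ge N^{1-\gamma}$. ∎

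## 4. Proof of Theorem 4

By the standard properties of trace processes [BL, §6.1], $X_N$ is a Markov chain with invariant law $\mu(\cdot\mid\mathcal E_N)$ and rates
$$r_N(x,y)=Nd\sum_zr(x,z)\,\mathbb P_{\xi^{xz}}\big(\eta(\tau)=\xi^y\big),\qquad y\ne x.$$
Under $L^0$, an excursion from $\xi^{xz}$ ends at $\xi^x$ or $\xi^z$. The gambler's ruin formula gives
$$r(x,z)\,\mathbb P^0_{\xi^{xz}}\big(\eta(\tau)=\xi^z\big)=b^+(x,z)+\frac{r(x,z)}N1_{\{b(x,z)=0\}}+O(e^{-cN}).\tag{12}$$

**(i)** By (6), a diffusive jump occurs during the excursion with probability $O(d\log N)=o(1)$. Thus $r_N/(Nd)\to b^+$, which proves convergence to the $B$-chain.

By Theorem 2(i), every limit point of $(\mu(\xi^x))_{x\in S}$ is therefore a $B$-invariant probability vector. It has the form $\sum_im_i\pi_i$. It remains to show that every $m_i$ is positive.

Let $M_i=N^{-1}\sum_{x\in S_i}\eta_x$. Since $b(y,x)\ge0$ for $x\in S_i$ and $y\notin S_i$, we have $L^0M_i\ge0$. Since rates between distinct closed classes are positive,
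$$L^1M_i\ge c\sum_{j\ne i}M_j-CM_i.$$
Now $\mu(LM_i)=0$ gives $m_j\le Cm_i$ for all $i,j$. So all the $m_i$ are bounded below by a positive constant.

**(ii)** Fix $x\in S_i$ and $y\notin S_i$. We have $LM_i\ge-Cd$, and $H\le C$ by (5). Optional stopping gives
$$\mathbb P_\eta\big(\eta(\tau)=\xi^y\big)\le1-M_i(\eta)+Cd,$$
and the same bound holds under $\mathbb P^0_\eta$.

Couple the two processes from $\xi^{xz}$ until the first diffusive jump. Their probabilities of ending at $\xi^y$ then differ by at most
$$CNd\ \mathbb E^0_{\xi^{xz}}\int_0^\tau\big(1-M_i+N^{-1}+d\big)\,dt.$$
Along the $L^0$-excursion, $1-M_i$ vanishes if $z\in S_i$. If $z\notin S_i$, it equals $\eta_z/N$, and $b(x,z)\le0$. By (6), the last display is $O(d)$. Since $Nd\to0$, (12) yields
$$r_N(x,y)/d\to r(x,y)1_{\{b(x,y)=0\}}\qquad(x\in S_i,\ y\notin S_i).\tag{13}$$

Let $Q_N$ be the generator of $X_N(\cdot/d)$, and let $p_N(t)$ be its law at time $t$. Put $\Pi=\lim_{s\to\infty}e^{sB}$, so that $\Pi(y,\cdot)=\sum_jh_j(y)\pi_j$. We have $Q_N/N\to B$ and $p_N(t)=p_N(t-s/N)e^{sQ_N/N}$. Letting $N\to\infty$ and then $s\to\infty$ gives
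$$p_N(t)-p_N(t)\Pi\to0\qquad(t>0).\tag{14}$$

Let $h_j^N(y)$ be the probability that $X_N$, started at $y$, first visits $S_\star$ in $S_j$. Then $h_j^N\to h_j$, and $Q_Nh_j^N=0$ outside $S_\star$. For $x\in S_i$, (13) gives
$$Q_Nh_j^N(x)\to\sum_{y:\,b(x,y)=0}r(x,y)\big(h_j(y)-1_{\{i=j\}}\big).$$
The $\pi_i$-average of this limit is $\bar Q(i,j)$.

Put $m_j^N(t)=p_N(t)h_j^N$. By (14) and dominated convergence,
$$m^N(t)=m^N(0)+\int_0^tm^N(s)\bar Q\,ds+o(1),$$
locally uniformly in $t$. If $m^N(0)\to m$, then Gronwall's lemma and (14) give $p_N(t)\to\sum_j(me^{t\bar Q})_j\pi_j$ for $t>0$.

Starting from $x\in S_i$, this is the first claim. Starting from the invariant law, it shows that every limit point $m$ from part (i) is $\bar Q$-invariant. Hence $m=\bar\pi$. ∎

## 5. Proof of Theorem 5

Assume $F(s)<0$. For a small $\zeta>0$, put
$$v_w=\frac{s\beta_{2w}}{(1-s)\beta_{1w}+s\beta_{2w}}+\zeta\in(0,1),\qquad \ell=\eta_2+\sum_{w\in W}v_w\eta_w,\qquad n=\sum_{w\in W}\eta_w.$$
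Then $\eta_2\le\ell\le\eta_2+n$, and
$$L\ell=\sum_w\eta_w\big[\beta_{2w}\eta_2(1-v_w)-\beta_{1w}\eta_1v_w\big]+d\sum_w\big[\alpha_{1w}\eta_1v_w-\alpha_{2w}\eta_2(1-v_w)\big]+O(dn).$$
At $(\eta_1,\eta_2)=((1-s)N,sN)$, each bracket in the first sum is at most $-c\zeta N$. The brackets in the second sum add up to $N[s(1-s)F(s)+O(\zeta)]$. Fix $\zeta$ so that this is negative.

By continuity, there is a small $\delta_1\in(0,\delta/4)$ such that
$$L\ell\le-cN(n+d)\quad\text{on }\{|\ell-sN|\le2\delta_1N,\ n\le2\delta_1N\}.$$
Also $Ln\le-cn(N-n)+CdN$, so
$$Ln\le-cN(n+d)\quad\text{on }\{\delta_1N\le n\le2\delta_1N\}.$$

The total jump rate is at most $CN(n+d)$, and each jump changes $\ell$ and $n$ by at most $1$. So for a small fixed $\theta>0$, we have $Le^{\theta\ell}\le0$ on the first set and $Le^{\theta n}\le0$ on the second. By optional stopping, each entrance into either strip from below ends in an exit through its top with probability at most $Ce^{-\theta\delta_1N}$.

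The expected number of jumps up to time $t$ is at most $CN^2t$. Hence, outside an event of probability $CN^2te^{-\theta\delta_1N}$, we have
$$n\le2\delta_1N\quad\text{and}\quad\eta_2\le\ell\le(s+2\delta_1)N\qquad\text{throughout }[0,t].$$
Taking $t=e^{\theta\delta_1N/3}$ proves the first claim.

If $F(s)>0$, exchange the roles of sites $1$ and $2$. The same argument gives $\eta_1\le(1-s+2\delta_1)N$ and $n\le2\delta_1N$, hence $\eta_2>(s-\delta)N$.

For the last claim, enumerate $W=\{w_1,\dots,w_k\}$ and take $\beta_{1w_j}=1$ and $\beta_{2w_j}=j+1$. Then
$$F(s)=\sum_{j=1}^k\frac{\gamma_j}{1+js},\qquad\gamma_j=(j+1)\alpha_{1w_j}-\alpha_{2w_j},$$
and the $\gamma_j$ can be any real numbers. For distinct $s_1,\dots,s_k\in(0,1)$, the matrix $\big(1/(1+js_i)\big)_{i,j}$ is a Cauchy matrix up to scaling of its columns. It is therefore invertible, and the values $F(s_i)$ can be prescribed. ∎
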